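\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title[Highest weights for degenerate double affine Hecke algebras]
{A highest weight proof of the classification of simple modules over
degenerate double affine Hecke algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
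We give a short proof of Suzuki's classification of the simple modules
with integral weights over the degenerate double affine Hecke algebra
of $\mathfrak{gl}_n$ at a nonzero integral level. We order the weights
with positive entries, and show that a simple module is determined by
its largest such weight. The proof rests on one explicit formula and
on the representation theory of $\mathfrak{sl}_2$. No result on
representations of affine Hecke algebras is assumed.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Cherednik's degenerate double affine Hecke algebra $\ddot H_n$
\cite{Ch1} is generated by the extended affine Weyl group of
$\mathfrak{gl}_n$ and by commuting elements $x_1,\dots,x_n$. It depends
on a level $\kappa$. Let $\cO_\kappa$ be the category of finitely
generated modules on which the $x_i$ act locally finitely with integral
eigenvalues. For $\kappa\in\Z\setminus\{0\}$, the simple modules in
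$\cO_\kappa$ were classified by Suzuki \cite{Su1}.

Our aim is to obtain this classification from a short highest weight
argument. One may assume $\kappa>0$. To a sequence $\Delta$ of
segments one attaches an induced module $\ddot M(\Delta)$, and the
classification consists of three statements. If $\Delta$ is dominant,
then $\ddot M(\Delta)$ has a unique simple quotient $\ddot L(\Delta)$
(Theorem~\ref{th:head}). Every simple module in $\cO_\kappa$ is of this
form (Theorem~\ref{th:all}). Two dominant sequences give isomorphic
simple modules exactly when they differ by a rotation
(Theorem~\ref{th:iso}). These are Theorems 7.2, 8.1 and 8.2 of
\cite{Su1}, and we prove them in full.

The method is as follows. Among the weights of a module whose entries
are all positive, keep those of smallest sum, and call the
lexicographically largest of these the \emph{highest weight}. Rotate a
dominant sequence so that all its segments begin in
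$\{1,\dots,\kappa\}$. Then the generator of $\ddot M(\Delta)$ is, up to
a scalar, its only vector of highest weight
(Proposition~\ref{pr:top}). Conversely, in any module, a vector of
highest weight satisfies the defining relations of such a generator
(Proposition~\ref{pr:type}). The three theorems then follow as they do
for Verma modules.

The closest earlier proof is the algebraic one in \cite{Su1}. It quotes
two results on degenerate affine Hecke algebras: the composition series
of a module induced from two segments, and the one-dimensionality of a
weight space of a standard module \cite[Lemma 5.1, Proposition
5.4]{Su1}. It then needs a straightening procedure in a second affine
Weyl group to reach all simple modules, and a separate study of their
sets of weights to tell them apart \cite[\S\S 9, 10]{Su1}. Here the
highest weight replaces both of these arguments, and the few facts we
need about the affine algebra are proved in \S\ref{sec:affine} from a
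single formula. For the non-degenerate algebra, which we do not treat,
Vasserot \cite{Va} obtained the classification in all types by means of
perverse sheaves, and an algebraic approach in type $A$ is given by
Cherednik \cite{Ch2}. Webster \cite{We} obtained a related
classification for cyclotomic Cherednik algebras through weighted KLR
algebras.

Several of our ideas come from earlier work. Segments are due to
Zelevinsky \cite{Ze}. Lexicographically highest weights are used by
Leclerc \cite{Le} and by Kleshchev and Ram \cite{KR} in finite type.
Minimizing the sum of the entries imitates the lowest weight theory of
rational Cherednik algebras \cite{GGOR}, which is related to
$\cO_\kappa$ in \cite{Su2}. The tensor space model in
\S\ref{sec:affine} is an explicit form of the realization of standard
modules by Arakawa and Suzuki \cite{AS}. The deduction of a unique
simple quotient from a one-dimensional weight space follows
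\cite{AST,Su1}, and the routine facts in \S\S\ref{sec:alg},
\ref{sec:par}, \ref{sec:ind} have counterparts in \cite{Su1}. What we
contribute is the use of the order above for $\ddot H_n$, and the direct
proofs of Propositions~\ref{pr:lex} and~\ref{pr:type}.

\section{The affine Weyl group and the algebra $\ddot H_n$}
\label{sec:alg}

Fix positive integers $n$ and $\kappa$; for $\kappa<0$ see
Remark~\ref{rem:neg}. We write $[i,j]=\{i,i+1,\dots,j\}$.

The extended affine Weyl group $\dot W$ consists of the bijections $w$
of $\Z$ with $w(i+n)=w(i)+n$. It is generated by the shift
$\pi:i\mapsto i+1$ and, if $n\ge2$, the elements $s_i$ which exchange
$i+kn$ and $i+1+kn$ for all $k$. The length $l(w)$ is the least $l$ for
which there is an expression $w=\pi^ks_{i_1}\cdots s_{i_l}$. The
stabilizer of $[1,n]$ is the symmetric group
$W=\langle s_1,\dots,s_{n-1}\rangle$, whose transpositions we denote by
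$(i\,j)$.

\begin{definition}
The algebra $\ddot H_n$ of level $\kappa$ is the vector space
$\C[\dot W]\otimes\C[x_1,\dots,x_n]$, with both factors as subalgebras
and with the relations
\[
\pi x_i=x_{i+1}\pi,\qquad x_{i+1}=s_ix_is_i+s_i,\qquad
s_ix_j=x_js_i\quad(j\not\equiv i,i+1 \bmod n).
\]
Here $i,j\in\Z$, and $x_{i+n}=x_i-\kappa$. The degenerate affine Hecke
algebra is the subalgebra $\dot H_n=\C[W]\otimes\C[x_1,\dots,x_n]$.
\end{definition}

In \cite{Su1} the first algebra is called $\ddot H_n(\kappa)$, and
$x_i$ is called $\epsilon_i^\vee$. The second relation shows that, in
any module,
\begin{equation}\label{eq:step}
s_iv=v,\quad x_iv=av\quad\Longrightarrow\quad x_{i+1}v=(a+1)v.
\end{equation}

A vector $v$ has \emph{weight} $\xi=(\xi_1,\dots,\xi_n)$ if
$x_iv=\xi_iv$ for $i\in[1,n]$. The weights of a module are those of
its nonzero weight vectors. We extend $\xi$ to all indices by
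$\xi_{i+n}=\xi_i-\kappa$, and let $\dot W$ act by
$(w\xi)_i=\xi_{w^{-1}(i)}$. If $v$ has weight $\xi$, then $\pi^kv$ has
weight $\pi^k\xi$.

\begin{lemma}\label{lem:tri}
Let $v$ have weight $\xi$.

{\rm(i)} If $w=\pi^ks_{i_1}\cdots s_{i_l}$, then
$x_iwv-(w\xi)_iwv$ is a linear combination of the vectors $w'v$, where
$w'$ is obtained by deleting one factor $s_{i_h}$.

{\rm(ii)} We have $\dot H_nv=\C[W]v$, and every weight of this module is
a permutation of $(\xi_1,\dots,\xi_n)$.
\end{lemma}

\begin{proof}
For (i), move $x_i$ to the right, using that $x_js_h-s_hx_{s_h(j)}$ is
a scalar. For (ii), filter $\C[W]v$ by the length of $w\in W$. By (i),
each layer is spanned by vectors of weights $w\xi$ with $w\in W$.
\end{proof}

\section{Sequences of segments}\label{sec:par}

A \emph{segment} is a pair $(a,m)\in\Z\times\Z_{>0}$; it stands for the
string $a,a+1,\dots,a+m-1$. Segments are ordered lexicographically. Let
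$\cS$ be the set of sequences
\[
\Delta=((a_1,m_1),\dots,(a_p,m_p)),\qquad m_1+\dots+m_p=n,
\]
where $p$ is arbitrary. The \emph{rotation} of $\Delta$ is
\[
\varpi\Delta=((a_p+\kappa,m_p),(a_1,m_1),\dots,(a_{p-1},m_{p-1})).
\]
We call $\Delta$ \emph{dominant} if
\[
(a_1,m_1)\ge\dots\ge(a_p,m_p)\ge(a_1-\kappa,m_1),
\]
and \emph{reduced} if moreover all $a_k$ lie in $[1,\kappa]$. For
reduced sequences the last inequality is automatic. Write $\cS^+$ and
$\cS^0$ for the sets of dominant and of reduced sequences.

\begin{remark}
The parameter $(\lambda,\mu)$ of \cite{Su1} is given by
$a_k=\mu_k-k+1$ and $m_k=\lambda_k-\mu_k$. Then $\cS^+$ becomes the set
$\bigsqcup_{p}\dot{\mathcal I}^{*+}_{p,\kappa}$ used there, and $\varpi$
becomes $\varpi_p$. Theorem 7.2 of \cite{Su1} also allows terms with
$m_k=0$. Deleting them preserves dominance and does not change the
induced module, so nothing is lost by excluding them.
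\end{remark}

\begin{lemma}\label{lem:orbit}
The rotation permutes $\cS^+$, and each of its orbits there contains
exactly one reduced sequence.
\end{lemma}

\begin{proof}
Extend $\Delta$ to all $k\in\Z$ by $(a_{k+p},m_{k+p})=(a_k-\kappa,m_k)$.
The sequences $\varpi^r\Delta$ are the runs of $p$ consecutive terms,
and dominance means that the extended sequence is weakly decreasing. In
that case the terms with $a_k\in[1,\kappa]$ are consecutive. There are
$p$ of them, one in each class of indices modulo $p$.
\end{proof}

For $\Delta\in\cS$, cut $[1,n]$ into consecutive \emph{blocks}
$B_1,\dots,B_p$ of sizes $m_1,\dots,m_p$. Let $W_\Delta\subseteq W$ be
the subgroup preserving each block, and put
\[
\zeta_\Delta=(a_1,a_1+1,\dots,a_1+m_1-1,\ \dots,\
a_p,a_p+1,\dots,a_p+m_p-1).
\]
A vector is \emph{of type} $\Delta$ if it is fixed by $W_\Delta$ and has
weight $\zeta_\Delta$. By \eqref{eq:step}, for a $W_\Delta$-fixed vector
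it suffices to check the eigenvalue at the first index of each block.

\section{Induced representations of $\dot H_n$}\label{sec:affine}

The subalgebra $\C[W_\Delta]\otimes\C[x_1,\dots,x_n]$ has a
one-dimensional module spanned by a vector $\one$ of type $\Delta$. Let
$\dot M(\Delta)$ be the induced $\dot H_n$-module. Homomorphisms from
$\dot M(\Delta)$ to a module $N$ correspond to vectors of type $\Delta$
in $N$.

As a $W$-module, $\dot M(\Delta)$ is $\C[W/W_\Delta]$. We identify it
with the subspace of $(\C^p)^{\otimes n}$ spanned by the tensors
$e_t=e_{t_1}\otimes\dots\otimes e_{t_n}$, where the word $t$ contains
each letter $k$ exactly $m_k$ times. The group $W$ permutes the
positions, and $\one=e_{t^0}$ with $t^0=1^{m_1}2^{m_2}\cdots p^{m_p}$.

\begin{lemma}\label{lem:formula}
In $\dot M(\Delta)$ we have
\begin{equation}\label{eq:formula}
x_ie_t=a_{t_i}e_t+\sum_{j<i,\ t_j\ge t_i}(i\,j)e_t
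-\sum_{j>i,\ t_j<t_i}(i\,j)e_t .
\end{equation}
\end{lemma}

\begin{proof}
Put $y_i=x_i-\sum_{j<i}(i\,j)$. The relations give $s_iy_is_i=y_{i+1}$
and $s_ky_i=y_is_k$ for $k\ne i-1,i$. Hence $wy_iw^{-1}=y_{w(i)}$ for
$w\in W$. Formula \eqref{eq:formula} is equivalent to
\[
y_ie_t=a_{t_i}e_t-\sum_{j:\ t_j<t_i}(i\,j)e_t .
\]
These identities are permuted by $W$, so it suffices to treat $t=t^0$.
In that case the first sum in \eqref{eq:formula} contributes $\one$
once for each $j<i$ in the block of $i$, and the second sum is empty.
The right side is therefore $(\zeta_\Delta)_i\one$, as required.
\end{proof}

For letters $r\ne s$, let $E_{rs}$ be the operator on a tensor power of
$\C^p$ that changes one letter $s$ to $r$, summed over all choices. It
commutes with permutations of the positions.

\begin{lemma}\label{lem:sl2}
Let $T$ be the span of the words with prescribed multiplicities of
letters. Suppose that the multiplicity of $s$ exceeds that of $r$ by
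$d>0$. Then $E_{rs}^d$ maps $T$ bijectively onto the span of the words
with these two multiplicities exchanged. In particular, $E_{rs}$ is
injective on $T$.
\end{lemma}

\begin{proof}
The operators $E_{rs}$ and $E_{sr}$ define an action of
$\mathfrak{sl}_2$ on the span of the words in which the other letters
have the prescribed multiplicities. The two spaces in the statement are
its weight spaces of weights $-d$ and $d$. In every finite-dimensional
$\mathfrak{sl}_2$-module, the $d$-th power of the raising operator is a
bijection between these weight spaces \cite[\S7.2]{Hu}.
\end{proof}

\begin{proposition}\label{pr:lex}
Suppose that $(a_1,m_1)\ge\dots\ge(a_p,m_p)$. If a nonzero vector
$v\in\dot M(\Delta)$ has a weight $\xi$ which is lexicographically at
least $\zeta_\Delta$, then $v\in\C\one$.
\end{proposition}

\begin{proof}
Write $\zeta=\zeta_\Delta$. We show by induction on $i$ that
$\xi_i=\zeta_i$ and that $t_i=t^0_i$ for every word $t$ occurring in
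$v$. Assume this for all positions before $i$, so that
$\xi_i\ge\zeta_i$. Let $i\in B_k$.

Let $U_r$ be the span of the words that agree with $t^0$ before
position $i$ and have the letter $r$ at position $i$. In such a word
the letters smaller than $k$ are used up before position $i$, so
$r\ge k$. By \eqref{eq:formula}, $x_i$ acts on $U_k$ as the scalar
$\zeta_i$, and
\begin{equation}\label{eq:lower}
x_ie_t=a_re_t-\sum_{j>i,\ t_j<r}(i\,j)e_t\qquad(e_t\in U_r,\ r>k).
\end{equation}
The last sum lies in $U_k\oplus\dots\oplus U_{r-1}$.

Write $v=v_k+\dots+v_r$ with $v_q\in U_q$ and $v_r\ne0$, and suppose
that $r>k$. Comparing components in $U_r$ gives $\xi_i=a_r$. Hence all
the inequalities
\[
a_r\le a_{r-1}\le\dots\le a_k\le\zeta_i\le\xi_i
\]
are equalities. It follows that $m_{r-1}\ge m_r$, that $i$ is the first
index of $B_k$, and that $x_i-\xi_i$ maps $U_q$ into
$\bigoplus_{q'<q}U_{q'}$ for all $q\in[k,r]$.

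Write $v_r=e\otimes e_r\otimes v'$, where $e$ is the common prefix of
length $i-1$. By \eqref{eq:lower}, the component of $(x_i-\xi_i)v$ in
$U_{r-1}$ is
\[
-\,e\otimes e_{r-1}\otimes E_{r,r-1}v'.
\]
The prefix contains only letters smaller than $k$. Thus the words in
$v'$ have $m_{r-1}$ letters $r-1$ and only $m_r-1$ letters $r$. By
Lemma~\ref{lem:sl2} the component is nonzero, a contradiction. So
$v\in U_k$ and $\xi_i=\zeta_i$.
\end{proof}

We also need two facts about a pair of segments. They are known from
the theory of \cite{Ze}, but follow quickly from \eqref{eq:formula}.

\begin{lemma}\label{lem:two}
{\rm(i)} Let $n=m+1$ and $b>a$. If $v$ is a vector of type
$((a,m),(b,1))$ in an $\dot H_n$-module and $s_mv\ne v$, then $b$ is an
eigenvalue of $x_1$ on $\dot H_nv$.

{\rm(ii)} We have
$\dot M((a,m),(a,m'))\cong\dot M((a,m'),(a,m))$.
\end{lemma}

\begin{proof}
(i) Let $v_j\in\dot H_nv$ be the image of the word whose only letter
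$2$ is at position $j$. Then $v_n=v$ and $wv_j=v_{w(j)}$ for $w\in W$.
By \eqref{eq:formula},
\[
(x_1-b)v_1=-(v_2+\dots+v_n),\qquad (x_1-a)v_j=0\quad(j>1).
\]
Hence $(x_1-b)(x_1-a)v_1=0$. If $b$ is not an eigenvalue, then
$(x_1-a)v_1=0$, that is, $(b-a+1)v_1=v_1+\dots+v_n$. So $v_1$ is fixed
by $W$, and therefore so is $v=(1\,n)v_1$. This contradicts
$s_mv\ne v$.

(ii) We may assume $d=m'-m>0$. By Lemma~\ref{lem:sl2},
$\varphi=E_{12}^d/d!$ is a $W$-linear bijection from the first module
to the second. The vector $u=\varphi(\one)$ is the sum of all words in
the second module that begin with $1^m$. We claim that it is of type
$((a,m),(a,m'))$. It is fixed by the required subgroup, and $x_1u=au$.
For a word $t$ occurring in $u$, formula \eqref{eq:formula} gives
\[
(x_{m+1}-a)e_t=
\begin{cases}
m\,e_t&\text{if }t_{m+1}=1,\\
-\sum_{j>m+1,\ t_j=1}(m{+}1\ \,j)\,e_t&\text{if }t_{m+1}=2.
\end{cases}
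\]
The sums in the second line consist of words of the first kind, and
each of these arises once for each of its $m$ letters $2$. So
$(x_{m+1}-a)u=0$, which proves the claim. The $\dot H_n$-homomorphism
sending $\one$ to $u$ equals $\varphi$, because both are $W$-linear and
$\one$ generates the first module over $W$.
\end{proof}

\section{Highest weights and induced representations of $\ddot H_n$}
\label{sec:ind}

Let $\cO_\kappa$ be the category of finitely generated
$\ddot H_n$-modules that are locally finite over $\C[x_1,\dots,x_n]$ and
have all their weights in $\Z^n$. Such a module is the direct sum of its
generalized weight spaces, and so are its submodules and quotients.
Every nonzero generalized weight space contains a nonzero weight
vector.

Call $\xi\in\Z^n$ \emph{positive} if $\xi_1,\dots,\xi_n>0$, and put
$|\xi|=\xi_1+\dots+\xi_n$.

\begin{definition}
For positive $\xi$ and $\eta$, we write $\xi\succ\eta$ if
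$|\xi|<|\eta|$, or if $|\xi|=|\eta|$ and $\xi$ is lexicographically
larger than $\eta$. The \emph{highest weight} $\hw(N)$ of a nonzero
module $N\in\cO_\kappa$ is its largest positive weight for this total
order.
\end{definition}

The highest weight exists. Indeed, $\pi^n$ adds $\kappa$ to every entry
of a weight, so $N$ has a positive weight, and only finitely many
positive weights lie above a given one.

For $\Delta\in\cS$, put
$\ddot M(\Delta)=\ddot H_n\otimes_{\dot H_n}\dot M(\Delta)$. Again,
homomorphisms from $\ddot M(\Delta)$ correspond to vectors of type
$\Delta$. Let $\dot W^\Delta$ be the set of $w\in\dot W$ that are
increasing on each block. These are the shortest representatives of the
cosets in $\dot W/W_\Delta$, since $l(ws_i)<l(w)$ exactly when
$w(i)>w(i+1)$. The vectors $w\one$ with $w\in\dot W^\Delta$ form a basis
of $\ddot M(\Delta)$, and those with $w\in W$ span $\dot M(\Delta)$.

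\begin{lemma}\label{lem:ind}
Let $\Delta\in\cS$.

{\rm(i)} The module $\ddot M(\Delta)$ belongs to $\cO_\kappa$. A weight
vector not in $\dot M(\Delta)$ has weight $w\zeta_\Delta$ for some
$w\in\dot W^\Delta\setminus W$.

{\rm(ii)} We have $\ddot M(\Delta)\cong\ddot M(\varpi\Delta)$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:tri}(i), the $x_i$ act locally finitely, and
$x_iw\one$ equals $(w\zeta_\Delta)_iw\one$ plus a combination of basis
vectors of smaller length. Given a weight vector outside the stable
subspace $\dot M(\Delta)$, take a longest
$w\in\dot W^\Delta\setminus W$ occurring in it. Comparing coefficients
of $w\one$ shows that the weight is $w\zeta_\Delta$. The weights of
$\dot M(\Delta)$ are integral as well, by Lemma~\ref{lem:tri}(ii).

(ii) The element $\pi^{m_p}$ conjugates $W_\Delta$ to
$W_{\varpi\Delta}$ and sends $\zeta_\Delta$ to $\zeta_{\varpi\Delta}$.
So, in every module, it maps the vectors of type $\Delta$ bijectively
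onto those of type $\varpi\Delta$. The two modules thus represent the
same functor.
\end{proof}

\section{The simple quotient}

\begin{proposition}\label{pr:top}
Let $\Delta$ be reduced. Then $\hw(\ddot M(\Delta))=\zeta_\Delta$, and
the vectors of this weight are the multiples of $\one$.
\end{proposition}

\begin{proof}
The weight $\zeta=\zeta_\Delta$ is positive. Let $v\ne0$ have a positive
weight $\xi\succeq\zeta$. We must show that $v\in\C\one$.

Suppose that $v\notin\dot M(\Delta)$, so that $\xi=w\zeta$ with
$w\in\dot W^\Delta\setminus W$. For $j\in[1,n]$ write
$w(j)=\bar w(j)+q_jn$ with $\bar w\in W$ and $q_j\in\Z$. Then
\[
\xi_{\bar w(j)}=\zeta_j+q_j\kappa .
\]
If $j$ is the first index of a block, then $\zeta_j\le\kappa$, and the
positivity of $\xi$ forces $q_j\ge0$. As $w$ is increasing on blocks,
$q_j\ge0$ for all $j$. Some $q_j$ is nonzero because $w\notin W$. Hence
$|\xi|>|\zeta|$, contrary to $\xi\succeq\zeta$.

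So $v\in\dot M(\Delta)$. Then $|\xi|=|\zeta|$ by
Lemma~\ref{lem:tri}(ii), and Proposition~\ref{pr:lex} applies.
\end{proof}

\begin{theorem}\label{th:head}
If $\Delta$ is dominant, then $\ddot M(\Delta)$ has a unique simple
quotient $\ddot L(\Delta)$. If $\Delta$ is reduced, then
$\hw(\ddot L(\Delta))=\zeta_\Delta$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:orbit} and~\ref{lem:ind}(ii) we may assume that
$\Delta$ is reduced. By Proposition~\ref{pr:top}, a submodule having the
weight $\zeta_\Delta$ contains the generator $\one$. So every proper
submodule lies in the sum of the other generalized weight spaces, and
the sum of all proper submodules is proper. The quotient by it has the
weight $\zeta_\Delta$, and all its weights are weights of
$\ddot M(\Delta)$.
\end{proof}

We also recover \cite[Corollary 7.3]{Su1}, which is not needed below.

\begin{corollary}
The module $\ddot M(\Delta)$ has a unique simple quotient whenever
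$a_1\ge\dots\ge a_p\ge a_1-\kappa$.
\end{corollary}

\begin{proof}
Rotate $\Delta$, as in Lemma~\ref{lem:orbit}, so that all $a_k$ lie in
$[1,\kappa]$. By Lemma~\ref{lem:two}(ii) and induction in stages,
exchanging adjacent segments with the same $a_k$ does not change the
module. Such exchanges make $\Delta$ reduced.
\end{proof}

\section{The classification}

The next two theorems are proved in \S\ref{sec:all} and
\S\ref{sec:iso}.

\begin{theorem}\label{th:all}
Every simple module in $\cO_\kappa$ is isomorphic to $\ddot L(\Delta)$
for some dominant $\Delta$.
\end{theorem}

\begin{theorem}\label{th:iso}
For dominant $\Delta$ and $\Delta'$, the following conditions are
equivalent.

{\rm(a)} $\ddot M(\Delta)\cong\ddot M(\Delta')$.

{\rm(b)} $\ddot L(\Delta)\cong\ddot L(\Delta')$.

{\rm(c)} $\Delta'=\varpi^r\Delta$ for some $r\in\Z$.
\end{theorem}

Let $\Irr\cO_\kappa$ be the set of isomorphism classes of simple modules
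in $\cO_\kappa$. Together with Lemma~\ref{lem:orbit}, the theorems give
the classification.

\begin{corollary}
The map $\Delta\mapsto\ddot L(\Delta)$ induces bijections
\[
\cS^0\longrightarrow\cS^+/\langle\varpi\rangle
\longrightarrow\Irr\cO_\kappa .
\]
\end{corollary}

\begin{remark}
A reduced sequence is a multiset of pairs
$(a,m)\in[1,\kappa]\times\Z_{>0}$ of total length $n$, or equivalently
a $\kappa$-tuple of partitions of total size $n$. The pairs $(a,m)$
index the indecomposable nilpotent representations of the cyclic quiver
with $\kappa$ vertices. This gives the description by quivers in
\cite[\S8]{Su1}.
\end{remark}

\begin{remark}\label{rem:neg}
The assignment $s_i\mapsto-s_i$, $\pi\mapsto\pi$, $x_i\mapsto-x_i$ is an
isomorphism between the algebras of levels $\kappa$ and $-\kappa$. As in
\cite{Su1}, it transfers the classification to negative levels.
\end{remark}

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

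\begin{proposition}\label{pr:type}
Let $N\in\cO_\kappa$ be nonzero. Every nonzero vector $v$ of weight
$\xi=\hw(N)$ is of type $\Delta$ for some reduced $\Delta$.
\end{proposition}

\begin{proof}
Cut $[1,n]$ between $i$ and $i+1$ whenever $s_iv\ne v$, and call the
pieces $B_1,\dots,B_p$. By \eqref{eq:step}, $v$ is of type $\Delta$ for
a sequence $\Delta\in\cS$ with these blocks. All $a_k$ are positive
because $\xi$ is. Also $a_1\le\kappa$, since otherwise $\pi^{-1}v$ would
have the positive weight $(\xi_2,\dots,\xi_n,\xi_1-\kappa)$, whose sum
is smaller. It remains to show that the segments decrease weakly.

For an interval $J=[i,j]\subseteq[1,n]$, let
$\dot H_J\cong\dot H_{j-i+1}$ be the subalgebra generated by
$x_i,\dots,x_j$ and $s_i,\dots,s_{j-1}$. We claim:
\begin{itemize}
\item[$(*)$] no weight $\eta$ of the $\dot H_J$-module $\dot H_Jv$ is
lexicographically larger than $(\xi_i,\dots,\xi_j)$.
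\end{itemize}
Indeed, for $h\in[1,n]\setminus J$ the element $x_h$ commutes with
$\dot H_J$, and so acts on $\dot H_Jv$ as $\xi_h$. Hence
$(\xi_1,\dots,\xi_{i-1},\eta,\xi_{j+1},\dots,\xi_n)$ is a weight of $N$.
It is a permutation of $\xi$ by Lemma~\ref{lem:tri}(ii), so it is
positive and has the same sum. The maximality of $\xi$ now gives $(*)$.

Suppose that $a_{k+1}>a_k$. Let $J$ consist of $B_k$ and the first index
of $B_{k+1}$. Over $\dot H_J$, the vector $v$ is of type
$((a_k,m_k),(a_{k+1},1))$, and it is not fixed by the last simple
reflection. By Lemma~\ref{lem:two}(i), the finite-dimensional module
$\dot H_Jv$ has a weight beginning with $a_{k+1}$. This contradicts
$(*)$.

Suppose that $a_{k+1}=a_k=a$ and $m_{k+1}>m_k$. Let $J=B_k\cup B_{k+1}$.
By Lemma~\ref{lem:two}(ii), $\dot H_Jv$ is a nonzero quotient of
$\dot M((a,m_{k+1}),(a,m_k))$, so it has the weight of the generator of
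that module. This weight first differs from $(\xi_h)_{h\in J}$ in entry
$m_k+1$, where it is $a+m_k$ instead of $a$. Again $(*)$ is
contradicted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
By Proposition~\ref{pr:type}, a simple module in $\cO_\kappa$ contains a
nonzero vector of type $\Delta$ with $\Delta$ reduced. It is therefore a
quotient of $\ddot M(\Delta)$, and is isomorphic to $\ddot L(\Delta)$ by
Theorem~\ref{th:head}.
\end{proof}

\section{Proof of Theorem~\ref{th:iso}}\label{sec:iso}

Lemma~\ref{lem:ind}(ii) gives (c)$\Rightarrow$(a), and
Theorem~\ref{th:head} gives (a)$\Rightarrow$(b). Assume (b). After
rotating, we may suppose that $\Delta$ and $\Delta'$ are reduced. Then
\[
\zeta_\Delta=\hw(\ddot L(\Delta))=\hw(\ddot L(\Delta'))=\zeta_{\Delta'}.
\]
The entries of $\zeta_\Delta$ increase within each block. They do not
increase from the end of one block to the start of the next, since
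$a_{k+1}\le a_k$. So the segments of $\Delta$ are the maximal strictly
increasing runs of $\zeta_\Delta$, and likewise for $\Delta'$. Hence
$\Delta=\Delta'$. \qed

\end{document}
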